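\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,array,tabularx}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\problem}{1\mid r_j,p_j=p\mid\sum_jw_jT_j}
\newcommand{\eps}{\varepsilon}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\title{Strong NP-Hardness for Jobs of Length Two and an Approximation Scheme for Equal-Length Weighted Tardiness with Release Dates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider $N$ jobs of a common length $p$ that must be processed on one machine, without preemption and subject to release dates, so as to minimize total weighted tardiness. Chen and Hall (2026) showed that this problem is strongly NP-hard when $p$ grows with the instance, and approximated a shifted objective within $3/2$. We prove strong NP-hardness for every fixed $p\ge2$, even when all weights lie within a factor $1+\eta$ of one another, for any fixed $\eta>0$. Both restrictions are sharp, since the cases $p=1$ and $\eta=0$ are polynomial. A version of the reduction has linear size and excludes running time $2^{o(N)}$ under the Exponential Time Hypothesis, which matches the known exact algorithms. We then give a dynamic program that solves instances with $k$ distinct weights in time $N^{O(k)}$. By compressing its states, we obtain a deterministic $(1+\eps)$-approximation for the original, unshifted objective. For fixed $\eps$, it runs in time $N^{O(\log\log N)}$ times a polynomial in the input length, with no restriction on the data. When the weights have bounded ratio, it is an efficient polynomial-time approximation scheme, and no fully polynomial scheme exists unless $\mathrm P=\mathrm{NP}$.
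\end{abstract}

\noindent\textbf{Subject classifications:} Analysis of algorithms: computational complexity, approximation schemes; production/scheduling: deterministic single machine.\\
\textbf{AMS classifications (2020):} Primary 90B35; Secondary 68Q17, 68W25.

\section{Introduction}\label{sec:intro}
We study the problem $\problem$, in the notation of \citet{graham1979}. There are $N\ge2$ jobs, each with the same positive integer processing time $p$. Job $j$ has nonnegative integer release and due dates $r_j,d_j$ and a positive integer weight $w_j$. A feasible schedule $S$ chooses starts $s_j\ge r_j$ such that the intervals $[s_j,s_j+p)$ are disjoint. With $C_j=s_j+p$ and $T_j=\max\{C_j-d_j,0\}$, its cost is $F(S)=\sum_jw_jT_j$. We write $F^*$ for the minimum cost and $|I|$ for the binary input length. Logarithms are to base two.

The complexity of this problem was left open by \citet{akker2010} and \citet{gafarov2020}. \citet{chenhall2026} resolved it by proving strong NP-hardness. Their reduction needs a delay of one time unit to be tiny in comparison with one job, so its processing time grows with the source instance. So does the ratio of its weights. This leaves a wide gap between the hard instances and the two classical easy cases, namely unit processing times and equal weights.

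We close this gap. The problem is strongly NP-hard for every fixed $p\ge2$, even if $d_j\ge r_j+p$ for all jobs and $w_{\max}\le(1+\eta)w_{\min}$ for an arbitrarily small fixed $\eta>0$ (Theorem~\ref{thm:main}). For $p=2$, the release dates have only two residues modulo $p$, whereas instances with one residue are assignment problems. The theorem also shows that, under the Exponential Time Hypothesis (ETH), no algorithm runs in time $2^{o(N)}$.

The proof regards the instance as a small perturbation of a base instance. The optimal schedules of the base instance encode all subsets of the vertices of a graph. The perturbation then selects a maximum independent set.

On the algorithmic side, Chen and Hall give a $3/2$-approximation for the shifted objective $F+p\sum_jw_j$, and ask whether $F$ itself admits a multiplicative guarantee on restricted instance classes. We give such guarantees for all instances. Our starting point is an exact algorithm that is polynomial for any fixed number of distinct weights (Theorem~\ref{thm:exact}). Its states count the overdue jobs of each weight. We show that, at a small loss in cost, each count can be confined to polylogarithmically many values. This gives
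\[
F_{\mathrm{alg}}\le(1+\eps)F^*
\qquad\text{in time}\qquad N^{O_\eps(\log\log N)}\,|I|^{O(1)}
\]
(Theorem~\ref{thm:approx}). The time is polynomial for a range of weight ratios that includes the hard instances above. We do not obtain a polynomial-time approximation scheme for arbitrary weights; there, our polynomial-time ratio is $O((\log N)^\zeta)$ for any fixed $\zeta>0$.

Section~\ref{sec:literature} discusses earlier work. Sections~\ref{sec:construction}--\ref{sec:identity} contain the construction, the normalization argument, and the hardness theorem. Section~\ref{sec:dp} presents the dynamic program, Section~\ref{sec:approx} the approximation scheme, and Section~\ref{sec:conclusion} the remaining questions.

\section{Related literature}\label{sec:literature}
Table~\ref{tab:literature} places our results among the closest known ones.

\begin{table}[htbp]
\caption{Results for weighted tardiness with release dates and neighboring problems}\label{tab:literature}
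\footnotesize
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.31\textwidth}>{\raggedright\arraybackslash}p{0.39\textwidth}Y@{}}
\toprule
Problem & Result & Source\\
\midrule
$1\mid r_j,p_j=p\mid\sum_jw_jU_j$ & Polynomial & \citet{baptiste1999}\\
$1\mid r_j,p_j=p\mid\sum_jT_j$ & Polynomial & \citet{baptiste2000}\\
$1\mid r_j,\mathrm{pmtn}\mid\sum_jw_jT_j$ & Ratio $1+\eps$ in quasi-polynomial time, for bounded processing times & \citet{arw2025}\\
$\problem$ & Exact, time $O(N^32^N)$ & \citet{gafarov2020}\\
Same problem & Strongly NP-hard, $p$ unbounded; ratio $3/2$ for a shifted objective & \citet{chenhall2026}\\
\textbf{Any fixed $p\ge2$} & \textbf{Strongly NP-hard; no $2^{o(N)}$ under ETH} & \textbf{Theorem~\ref{thm:main}}\\
\textbf{$k$ distinct weights} & \textbf{Exact, time $N^{O(k)}$} & \textbf{Theorem~\ref{thm:exact}}\\
\textbf{All instances} & \textbf{Ratio $1+\eps$, time $N^{O_\eps(\log\log N)}$} & \textbf{Theorem~\ref{thm:approx}}\\
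\bottomrule
\end{tabularx}

\smallskip
Note: $U_j$ indicates that job $j$ is late. Factors polynomial in $|I|$ are omitted.
\end{table}

\subsection{Complexity results}
Equal-length jobs with release dates can be scheduled optimally in polynomial time for the weighted number of late jobs \citep{baptiste1999} and for unweighted tardiness \citep{baptiste2000}. Weighted tardiness reduces to assignment when all release dates are congruent modulo $p$ \citep{gafarov2020}, and in particular when $p=1$. \citet{akker2010} identify further tractable cases through a time-indexed formulation. The hardness proof of \citet{chenhall2026} starts from MAX-CUT on $n$ vertices and creates $2n^2$ jobs. Because of this quadratic growth, it cannot exclude running time $2^{O(\sqrt N)}$.

\subsection{Exact and approximation algorithms}
\citet{gafarov2020} solve the problem in time $O(N^32^N)$. With arbitrary processing times and no preemption, even total flow time cannot be approximated within $N^{1/2-\eps}$ in polynomial time unless $\mathrm P=\mathrm{NP}$ \citep{kellerer1999}. With preemption, \citet{bansal2014} recast min-sum scheduling as a covering problem in which one chooses a deadline for each job. Using this view, \citet{arw2025} approximate weighted tardiness within $1+\eps$ in time $2^{\mathrm{poly}((1/\eps)^{1/\eps}\log(N+p_{\max}))}$. Their covering constraints characterize preemptive feasibility only. In our problem, the preemptive optimum can be zero while $F^*$ is positive.

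\subsection{Position of our result}
The layout of our reduction is due to \citet{chenhall2026}: vertex blocks with two modes one time unit apart, a pair of jobs for each incidence, charge and guard jobs, and a final tail in which the two jobs of an edge become adjacent. Our contribution is a way of enforcing this layout that needs neither a long processing time, nor widely spread weights, nor a complete auxiliary graph.

Our dynamic program uses the interval decomposition of \citet{baptiste1999,baptiste2000}. Counting jobs by weight is also familiar \citep{hermelin2021}. We add the observation that, if jobs are ordered by chosen deadlines as in \citet{bansal2014}, such counts are all that needs to be known about the overdue jobs. Geometric rounding and dyadic time grids are standard; see \citet{arw2025}. The sampling device in Section~\ref{sec:capacity} is that of \citet{chor1989}. To our knowledge, the state compression in Lemmas~\ref{lem:capacity} and~\ref{lem:reassign} is new, and no approximation scheme was previously known for $\problem$.

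\section{Reduction from independent set}\label{sec:construction}
To \emph{left shift} a schedule is to keep its job order and start each job as early as possible. No completion time increases, and all starts then lie in
\begin{equation}
\Theta=\{r_j+ip:1\le j\le N,\ 0\le i<N\}.\label{eq:theta}
\end{equation}
Hence it suffices to consider schedules with integer starts, and we do so until the end of Section~\ref{sec:identity}.

\subsection{Source instance and job data}
Fix an integer $p\ge2$ and a rational $\eta\in(0,1]$. The independent set problem asks whether a graph $\mathcal G$ has independence number $\alpha(\mathcal G)\ge\kappa$. It is NP-complete \citep{karp1972}. Let the vertices be $1,\ldots,n$ and the edges $1,\ldots,E$. We may assume that no vertex is isolated and that $1\le\kappa\le n$.

\paragraph{Incidences.}
Let $m_v$ be the degree of $v$, and put $M=2E$. Number the vertex--edge incidences $g=1,\ldots,M$, in order of their vertices. Incidence $g$ has vertex $v(g)$ and edge $e(g)$, and is the $k_g$th incidence of its vertex. Define
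\begin{equation}
K_1=p\binom{M+1}{2}+M^2,\quad
\lambda_g=p\bigl(M-2e(g)+1\bigr)+2e(g)+2g-2,\quad
\phi_v=1+\sum_{g:\,v(g)=v}\lambda_g.\label{eq:parameters}
\end{equation}

\paragraph{Blocks.}
The construction has two parameters $L$ and $\gamma$. The \emph{short version} takes $(L,\gamma)=(1,K_1+1)$, and the \emph{long version} takes $(L,\gamma)=(K_1+1,1)$. Set $b_1=0$ and
\begin{gather*}
h_v=b_v+2m_vp+1,\qquad b_{v+1}=h_v+Lm_vp,\qquad a_g=b_{v(g)}+(k_g-1)p,\\
H_0=b_{n+1},\qquad H=H_0+Mp.
\end{gather*}
The interval $[b_v,h_v)$ is the \emph{window} of vertex $v$.

\paragraph{Jobs.}
Table~\ref{tab:jobs} lists the $N=(4+L)M$ jobs. Each has a \emph{base weight} $u_j$ and a \emph{perturbation} $\omega_j\ge0$. Its actual weight is $w_j=Uu_j+\omega_j$, where $U$ is chosen below. Thus
\[
F=UF_1+F_2,\qquad F_1=\sum_ju_jT_j,\qquad F_2=\sum_j\omega_jT_j.
\]

\begin{table}[htbp]
\centering
\caption{Jobs of the reduction, all of length $p$}\label{tab:jobs}
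\small
\begin{tabular}{llllll}
\toprule
Job & Range & Release & Due date & $u_j$ & $\omega_j$\\
\midrule
Choice $A_g$ & $1\le g\le M$ & $a_g$ & $H-(2g-2)$ & $1$ & $2e(g)-1$\\
Choice $B_g$ & $1\le g\le M$ & $a_g+1$ & $H-(2g-1)$ & $1$ & $2e(g)$\\
Charge $Z_{v,i}$ & $1\le i\le m_v$ & $b_v+(m_v+i-1)p$ & $r_j+p$ & $1$ & $\phi_v\mathbf 1_{\{i=1\}}$\\
Guard $R_{v,i}$ & $1\le i\le Lm_v$ & $h_v+(i-1)p$ & $r_j+p$ & $\gamma$ & $0$\\
Wall $W_i$ & $1\le i\le M$ & $H_0+(i-1)p$ & $r_j+p$ & $1$ & $M+1$\\
\bottomrule
\end{tabular}
\end{table}

Call $\theta_j=H-d_j$ the \emph{urgency} of a choice job $j$. The jobs $A_1,B_1,A_2,B_2,\ldots$ have urgencies $0,1,\ldots,2M-1$. Because $p\ge2$, their release dates increase strictly in this order and their due dates exceed $H_0$. All of them are released before $H_0-p$, so every job satisfies $d_j\ge r_j+p$.

\subsection{Canonical schedules and the scale factor}
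For $x\in\{0,1\}^n$, define the \emph{canonical schedule} $S(x)$ as follows. Guards and wall jobs start at their release dates. If $x_v=1$, the jobs $A_g$ with $v(g)=v$ and the charges of $v$ start at their release dates. If $x_v=0$, the jobs $B_g$ with $v(g)=v$ start at their release dates, and each charge of $v$ starts one unit after its release. The other $M$ choice jobs run without interruption from $H$, in nonincreasing order of $\omega_j$.

This schedule is feasible. The job of incidence $g$ that runs after $H$ has urgency $2g-2+x_{v(g)}$, so
\begin{equation}
F_1(S(x))=p\binom{M+1}{2}+\sum_g\bigl(2g-2+x_{v(g)}\bigr)+\sum_vm_v(1-x_v)=K_1.\label{eq:base}
\end{equation}
Finally, define
\[
K_2=F_2(S(\mathbf 0)),\qquad U=\lceil K_2/\eta\rceil+1,\qquad K_*=UK_1+K_2-\kappa.
\]
The number $K_*$ is the decision threshold. Since $K_2\ge\sum_v\phi_v\ge M+1$, every perturbation is at most $K_2$. In the long version, therefore, all weights lie in $[U,(1+\eta)U]$.

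\section{Schedule normalization}\label{sec:normalization}
This section determines the schedules that minimize the base cost $F_1$. We first locate the guards and charges, which we call \emph{control jobs}. A counting argument then locates the choice jobs.

\begin{lemma}[Control placement]\label{lem:controls}
In every schedule minimizing $F_1$, each guard starts at its release date, and charge $Z_{v,i}$ starts $\xi_{v,i}$ units after its release date, where $0\le\xi_{v,1}\le\cdots\le\xi_{v,m_v}\le1$.
\end{lemma}
\begin{proof}
Let $S$ minimize $F_1$. By \eqref{eq:base}, $F_1(S)\le K_1$.

\emph{Guards.} In the short version, a late guard would cost at least $\gamma>K_1$. In the long version, every control job has base weight one and tardiness $s_j-r_j$. Give the starts of the control jobs to these jobs in order of release. The resulting schedule $S'$ is feasible and has the same base cost. In $S'$, tardiness is nondecreasing along $R_{v,1},R_{v,2},\ldots$. There are $Lm_v>K_1$ of these jobs, so $R_{v,1}$ is on time.

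Suppose that $R$ is the first late guard of $v$ in $S'$. The preceding guard completes at $r_R$, so at most one job meets $[r_R,r_R+p)$. If there is none, or if it is $R$, starting $R$ at $r_R$ reduces $F_1$. Otherwise it is a choice job $j$, since earlier control jobs are finished and later control jobs and wall jobs are not released. Start $R$ at $r_R$, and give $j$ the old start of $R$. As $d_j>H_0\ge d_R$, this also reduces $F_1$. Hence all guards are on time in $S'$.

Now let a guard $R$ be the $i$th control job in release order. The $i$th control start is $r_R$. In $S$, the $i-1$ earlier control starts can be used only by the $i-1$ control jobs released before $R$. The start $r_R$ is therefore used by $R$.

\emph{Charges.} The guards fill all intervals $[h_v,b_{v+1})$, so each other job lies in a window or starts at or after $H_0$. Suppose that $v$ is the first vertex with $o\ge1$ charges outside its window. The window then contains only choice jobs and charges of $v$. At most $m_v$ of these complete after $b_v+m_vp+1$, and they include the $m_v-o$ charges in the window. Move the others, at most $o$ choice jobs, to the starts of the outside charges. Then start every charge of $v$ one unit after its release. The new schedule is feasible.

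An outside charge $Z$ completed after $b_{v+1}$, every choice job is due after $b_{v+1}$, and $b_{v+1}-d_Z>m_v$. Thus the base cost incurred at each of the $o$ vacated starts falls by more than $m_v$, whether or not that start is reused. The charges of $v$ now cost $m_v$ in total. So $F_1$ has decreased, a contradiction.

All charges therefore lie in their own windows. The $i$th charge of $v$ in time order starts by $h_v-(m_v-i+1)p=r_{Z_{v,i}}+1$, before any charge of larger index is released. By induction it is $Z_{v,i}$, and the inequalities follow.
\end{proof}

\begin{proposition}[Normalization of base-optimal schedules]\label{prop:normalization}
The minimum of $F_1$ is $K_1$. Every schedule attaining it coincides with some $S(x)$, apart from the order of the $2M$ jobs that run consecutively from $H_0$.
\end{proposition}
\begin{proof}
Take a schedule minimizing $F_1$, and put $\xi_v=\xi_{v,1}$. By Lemma~\ref{lem:controls}, the charges cost at least $\sum_vm_v\xi_v$. They leave at most one free unit between the start of $Z_{v,1}$ and $h_v$. Hence each choice job in the window of $v$ completes by $b_v+m_vp+\xi_v$.

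Assign such a job $j$ to the incidence $g$ of $v$ for which
\[
a_g+\xi_v-p<s_j\le a_g+\xi_v.
\]
This incidence exists, and different jobs receive different incidences. Since $r_j\le a_g+\xi_v$ and urgency increases with release date,
\begin{equation}
\theta_j\le2g-2+\xi_v.\label{eq:urgency}
\end{equation}
Summing, the choice jobs in windows have total urgency at most $M(M-1)+\sum_vm_v\xi_v$. All choice jobs together have urgency $M(2M-1)$.

Let $y$ incidences be unassigned. Then the $M$ wall jobs and $M+y$ choice jobs start at or after $H_0$; call them the \emph{tail}. The $i$th tail job completes no earlier than $H_0+ip$. The wall due dates are $H_0+p,\ldots,H_0+Mp$. Using $T_j\ge C_j-d_j$, the base cost of the tail is at least $p\binom{M+y+1}{2}$ plus the urgency of its choice jobs. Therefore
\[
F_1\ge\sum_vm_v\xi_v+p\binom{M+y+1}{2}+M(2M-1)-M(M-1)-\sum_vm_v\xi_v\ge K_1.
\]
By \eqref{eq:base}, equality holds throughout. Hence $y=0$, the tail has no idle time, $\xi_{v,i}=\xi_v$ for all $i$, and \eqref{eq:urgency} is always tight. The job assigned to $g$ is thus released at $a_g+\xi_v$, and it starts at that time. This is the claim, with $x_v=1-\xi_v$.
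\end{proof}

\section{Cost identity and strong NP-completeness}\label{sec:identity}
\begin{proposition}[Cost identity]\label{prop:identity}
In both versions of the construction, $F^*=UK_1+K_2-\alpha(\mathcal G)$.
\end{proposition}
\begin{proof}
We first evaluate $F_2(S(x))$. Consider an edge $e=\{v,v'\}$ with incidences $g,g'$. Its two jobs after $H$ have perturbations $\omega=2e-1+x_v$ and $\omega'=2e-1+x_{v'}$, and urgencies $\theta=2g-2+x_v$ and $\theta'=2g'-2+x_{v'}$. They follow the $M-2e$ jobs of the higher-numbered edges, with the larger perturbation first. Their contribution is
\[
p\bigl[(M-2e+1)(\omega+\omega')+\min\{\omega,\omega'\}\bigr]+\omega\theta+\omega'\theta'.
\]
Here $\min\{\omega,\omega'\}=2e-1+x_vx_{v'}$ and $\omega\theta=(2e-1)(2g-2)+(2e+2g-2)x_v$. By \eqref{eq:parameters}, the contribution is a constant plus $\lambda_gx_v+\lambda_{g'}x_{v'}+px_vx_{v'}$. The charges of $v$ add $\phi_v(1-x_v)$. Consequently,
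\begin{equation}
F_2(S(x))=K_2-\sum_vx_v+p\sum_{\{v,v'\}\text{ an edge}}x_vx_{v'}.\label{eq:identity}
\end{equation}
If $x$ selects both ends of an edge, deselecting one of them decreases \eqref{eq:identity}. Its minimum is therefore $K_2-\alpha(\mathcal G)$.

A schedule with $F_1>K_1$ costs at least $UK_1+U>UK_1+K_2$, so it is not optimal. A schedule with $F_1=K_1$ is obtained from some $S(x)$ by reordering the tail, by Proposition~\ref{prop:normalization}. Its tail contributes at least $\sum\omega_j(C_j-d_j)$ to $F_2$. This sum is smallest when the $\omega_j$ are nonincreasing \citep{smith1956}. The schedule $S(x)$ uses such an order, and its tail jobs satisfy $T_j=C_j-d_j$. Hence $F_2\ge F_2(S(x))$, and the result follows.
\end{proof}

\begin{theorem}\label{thm:main}
Fix $p\ge2$ and $\eta>0$, and consider instances of $\problem$ with processing time $p$ and $d_j\ge r_j+p$ for all $j$.
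\begin{enumerate}
\item[(a)] The decision problem is strongly NP-complete, even if $w_{\max}\le(1+\eta)w_{\min}$ and all dates and weights are $O(N)$.
\item[(b)] Unless ETH fails, it cannot be solved in time $2^{o(N)}$, even if all dates are $O(N)$ and all weights are $O(N^5)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may decrease $\eta$ to a rational in $(0,1]$. By Proposition~\ref{prop:identity}, $F^*\le K_*$ if and only if $\alpha(\mathcal G)\ge\kappa$. Since $p$ and $\eta$ are fixed, $K_1=\Theta(M^2)$ and $\lambda_g=O(M)$. In $S(\mathbf 0)$, each of the $M$ jobs after $H$ has perturbation and tardiness $O(M)$. Hence $K_2,U=O(M^3)$ and $K_*=O(M^5)$. All dates are at most $H=O(N)$, and the instance is computable in polynomial time.

For (a), take the long version. It has $N=\Theta(M^3)$ jobs with weights in $[U,(1+\eta)U]$. Membership in NP follows by left shifting a given job order.

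For (b), take the short version. It has $N=10E$ jobs with weights $O(UK_1)=O(N^5)$. Unless ETH fails, independent set has no algorithm with running time $2^{o(n+E)}$ \citep{ipz2001}.
\end{proof}

\section{A backlog dynamic program}\label{sec:dp}
We now turn to algorithms, with $p$ part of the input. In this section, due dates may be rational. Partition the jobs into classes $J_1,\ldots,J_m$ such that the jobs of $J_c$ have a common weight $\bar w_c$.

A \emph{deadline vector} $D$ assigns a number $D_j\ge d_j$ to each job. It is \emph{attainable} if some feasible schedule has $C_j\le D_j$ for all $j$. Its \emph{price} is $\sum_jw_j(D_j-d_j)$. The least price of an attainable vector is $F^*$. The \emph{backlog} of $D$ is the vector function $\beta$ with
\[
\beta_c(a,t)=\bigl|\{j\in J_c:r_j>a,\ d_j\le t<D_j\}\bigr|.
\]
Let $\Theta^+=\Theta\cup\{-p,\infty\}$, with $\Theta$ as in \eqref{eq:theta}, and let $\mathcal H=\{t_1<\cdots<t_h\}$ contain all due dates. Suppose that a list $\mathcal L(a,t)$ of at most $\Pi$ vectors is given for each $(a,t)\in\Theta^+\times\mathcal H$. Call $D$ \emph{listed} if it is attainable, its entries lie in $\mathcal H$, and $\beta(a,t)\in\mathcal L(a,t)$ for all these pairs.

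\begin{proposition}[Optimization over listed backlogs]\label{prop:dp}
If a listed vector exists, then a feasible schedule whose cost is at most the price of every listed vector can be found in time polynomial in $\Pi$, $|\mathcal H|$, and the input length.
\end{proposition}
\begin{proof}
\emph{States.} Choose $t_0<t_1$ and put $\mathcal L(a,t_0)=\{0\}$. For $a<b$ in $\Theta^+$, let
\[
J(a,b,i)=\{j:a<r_j\le b,\ d_j\le t_i\},
\]
and let $\nu=\nu(a,b,i)$ count, by class, the members of this set that are due exactly at $t_i$. For $i\ge1$, a vector $z\in\{0,\ldots,N\}^m$ is \emph{admissible} at $(a,b,i)$ if, for some $c$,
\begin{itemize}
\item its coordinates below $c$ agree with a vector in $\mathcal L(a,t_i)-\mathcal L(b,t_i)$, and
\item its coordinates above $c$ agree with a vector in $\mathcal L(a,t_{i-1})-\mathcal L(b,t_{i-1})+\nu$.
\end{itemize}
There are at most $m(N+1)\Pi^4$ such vectors. For $i=0$, only $z=0$ is admissible.

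Set $\Psi(a,b,0,0)=0$, and set $\Psi(a,b,i,z)=\infty$ if $z$ is inadmissible. In all other cases, let $\Psi(a,b,i,z)$ be the least of the values
\begin{gather}
\Psi(a,b,i-1,z-\nu)+(t_i-t_{i-1})\sum_c\bar w_c(z_c-\nu_c),\label{eq:wait}\\
\Psi(a,s,i,z')+\Psi(s,b,i,z'').\label{eq:place}
\end{gather}
In \eqref{eq:place}, $s\in\Theta$ satisfies $a+p\le s\le\min\{b,t_i\}-p$. The vectors satisfy $z'+z''=z+\mathbf e_c$ and $z'_c\ge1$ for some $c$, where $\mathbf e_c$ is the $c$th unit vector. The table is filled by increasing $i$ and then by inclusion of intervals, within the stated time.

\emph{Every finite entry gives a partial schedule.} We claim that a finite $\Psi(a,b,i,z)$ yields a feasible schedule, inside $[a+p,b]$, of all of $J(a,b,i)$ except $z_c$ jobs from each class $c$. Moreover, its cost plus $\sum w_j(t_i-d_j)$ over the omitted jobs is at most $\Psi(a,b,i,z)$.

For \eqref{eq:wait}, keep the earlier partial schedule and omit the newly due jobs. For \eqref{eq:place}, combine the two partial schedules and start at $s$ any omitted job $j$ of class $c$ from the left one. This job is released by $s$ and completes by $t_i$, so its cost is at most the amount $w_j(t_i-d_j)$ already counted. The claim follows by induction. In particular, a finite $\Psi(-p,\infty,h,0)$ yields a complete schedule of no greater cost.

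\emph{Every listed vector is represented.} Let $D$ be listed. Order the jobs by $D_j$, then by class, then by index, and denote this order by $\prec$. Among the schedules that meet $D$ and have starts in $\Theta$, take the one whose start vector is lexicographically least in this order. Then
\begin{equation}
j'\prec j\ \text{ and }\ r_{j'}\le s_j\quad\Longrightarrow\quad s_{j'}<s_j,\label{eq:edf}
\end{equation}
since otherwise the two jobs could exchange starts.

Let $P$ be an initial segment of $\prec$ with $\{j:D_j<t_i\}\subseteq P\subseteq\{j:D_j\le t_i\}$. A \emph{gap} of $P$ is a pair $(a,b)$ of consecutive elements of $\{s_j:j\notin P\}\cup\{-p,\infty\}$. By \eqref{eq:edf}, a job of $P$ starts in $(a,b)$ if and only if it belongs to $J(a,b,i)$. Let $z$ count the jobs of $J(a,b,i)\setminus P$ by class.

Among the jobs with deadline $t_i$, the set $P$ contains all those in classes below some $c$ and none in classes above $c$. Thus $z$ agrees with $\beta(a,t_i)-\beta(b,t_i)$ below $c$, and with $\beta(a,t_{i-1})-\beta(b,t_{i-1})+\nu$ above $c$. So $z$ is admissible. We show by induction on $i+|P|$ that
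\begin{equation}
\Psi(a,b,i,z)\le\sum_{j\in J(a,b,i)}w_j\bigl(\min\{D_j,t_i\}-d_j\bigr).\label{eq:complete}
\end{equation}
This is trivial for $i=0$. If $P$ contains no job with deadline $t_i$, it follows from \eqref{eq:wait} and the claim for $(i-1,P)$. Otherwise, let $j$ be the last job of $P$, so that $D_j=t_i$. If $s_j\notin(a,b)$, deleting $j$ from $P$ changes neither the gap nor $z$. If $s_j\in(a,b)$, then $(a,s_j)$ and $(s_j,b)$ are gaps of $P\setminus\{j\}$, and $j$ is counted in the vector of the first one. Now \eqref{eq:place}, with $s=s_j$, gives \eqref{eq:complete}.

Taking $i=h$ and $P$ equal to the whole job set bounds $\Psi(-p,\infty,h,0)$ by the price of $D$.
\end{proof}

\begin{theorem}\label{thm:exact}
Instances of $\problem$ with $k$ distinct weights can be solved exactly in time $N^{O(k)}|I|^{O(1)}$.
\end{theorem}
\begin{proof}
Use one class for each weight, let $\mathcal H$ consist of the due dates and $\Theta+p$, and let every list be $\{0,\ldots,N\}^k$. For a left-shifted optimal schedule, the vector $D_j=\max\{d_j,C_j\}$ is listed and has price $F^*$.
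\end{proof}

\section{An approximation scheme for the unshifted objective}\label{sec:approx}
Rounding the weights leaves about $\log N$ relevant classes. With unrestricted lists, Proposition~\ref{prop:dp} would then take time $N^{O(\log N)}$. The backlog counts cannot simply be rounded, because the recursion subtracts from them. Instead, we change the deadlines so that each count is given exactly by a formula with few possible parameters.

Throughout, $1/\delta\ge20$ is an integer and $G\ge2$ is a power of two. Let $\mathcal V$ consist of $0$ and the numbers $\lfloor(1+\delta)^i\rfloor\le2N$ with $i\ge0$. Then $|\mathcal V|=O(\delta^{-1}\log N)$.

\subsection{Capacity profiles}\label{sec:capacity}
A \emph{dyadic interval} is a set $\{i2^l,\ldots,(i+1)2^l-1\}\subseteq\{0,\ldots,G-1\}$. There are $\Gamma=1+\log G$ possible lengths. Put $\sigma=\Gamma/\delta^2$. Take the smallest field of characteristic two with at least $\max\{G,\sigma\}$ elements, identify its elements with integers through their binary coordinates, and fix distinct elements $f_1,\ldots,f_\sigma$.

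A \emph{seed} is a pair $(\psi,\psi')$ of field elements. It selects from each dyadic interval $Q$ the sample points
\[
\min Q+\bigl((\psi+\psi'f_i)\bmod|Q|\bigr),\qquad1\le i\le\sigma.
\]
For a uniformly random seed, these points are uniform on $Q$ and pairwise independent. Define the \emph{lifetime} of a point $y$ and the \emph{checkpoints} of a point $x$ by
\[
\ell(y)=\max\{|Q|/\delta:y\text{ is a sample point of }Q\},\qquad
\mathcal C(x)=\{y:y\le x<y+\ell(y)\}.
\]
The lifetime is defined because $y$ is a sample point of $\{y\}$. For each length, at most $1+1/\delta$ intervals supply checkpoints of $x$. Hence
\begin{equation}
|\mathcal C(x)|\le\Gamma\sigma(1+1/\delta)=O(\delta^{-3}\log^2G).\label{eq:checkpoints}
\end{equation}

\begin{lemma}[Capacity profile]\label{lem:capacity}
Let $q:\mathbb Z_{\ge0}\to\{0,\ldots,N\}$ vanish for $x\ge G-1$. For each seed, there is a function $\mu:\mathbb Z_{\ge0}\to\mathcal V$, with $\mu\ge q$ and vanishing for $x\ge G-1$, such that:
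\begin{enumerate}
\item[(a)] for every $y<G$, some $y'\in(y,y+\ell(y)]$ satisfies $\mu(y')\le\mu(y)$;
\item[(b)] the average of $\sum_x\mu(x)$ over all seeds is at most $(1+10\delta)\sum_xq(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Round $q$ up to $\hat q$ with values in $\mathcal V$, so that $\hat q\le(1+\delta)q$. Put $\mu(y)=0$ for $y\ge G$. For $y=G-1,\ldots,0$, define
\[
\mu(y)=\max\Bigl\{\hat q(y),\ \min_{y<y'\le y+\ell(y)}\mu(y')\Bigr\}.
\]
Only (b) requires an argument. Fix an integer $i\ge1$, and let $X=\{y:\hat q(y)\ge i\}$ and $Y=\{y:\mu(y)\ge i\}$. The set $X$ does not depend on the seed. Call a dyadic interval \emph{blocked} if all its sample points lie in $X$, and let $X^+$ be the union of the blocked intervals.

Consider a maximal run of $\rho$ consecutive points of $Y$. A point $y$ of the run with $\ell(y)\ge\rho$ lies in $X$, because $(y,y+\ell(y)]$ contains a point outside $Y$. Let $l$ be the least power of two that is at least $\max\{1,\delta\rho\}$. Every dyadic interval of length $l$ inside the run is then blocked. These intervals cover all but at most $2(l-1)\le4\delta\rho$ points of the run. Thus
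\[
|Y|\le|X^+|/(1-4\delta).
\]

To bound $|X^+|$, let $\pi_Q=|X\cap Q|/|Q|$. The intervals with $\pi_Q>1-\delta$ have a union of size at most $|X|/(1-\delta)$, since the maximal ones are disjoint. By Chebyshev's inequality, any other interval is blocked with probability at most
\[
\frac{\sigma\pi_Q(1-\pi_Q)}{\sigma^2(1-\pi_Q)^2}\le\frac{\pi_Q}{\sigma\delta}.
\]
For each of the $\Gamma$ lengths, $\sum_Q|Q|\pi_Q=|X|$. The expected total size of these other blocked intervals is therefore at most $\Gamma|X|/(\sigma\delta)=\delta|X|$. Summing over $i$ gives
\[
\mathbb E\sum_x\mu(x)\le\frac{(1-\delta)^{-1}+\delta}{1-4\delta}\,(1+\delta)\sum_xq(x)\le(1+10\delta)\sum_xq(x),
\]
where the last step uses $\delta\le1/20$.
\end{proof}

\subsection{Reassigning deadlines within a class}
Let $\tau>0$. Consider a class $J_c$ whose due dates and deadlines $D_j$ lie on the grid $\{0,\tau,\ldots,(G-1)\tau\}$. Let $S$ be a feasible schedule with integer starts that meets these deadlines. Write
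\[
n_c(a,x)=\bigl|\{j\in J_c:r_j>a,\ d_j\le x\tau\}\bigr|,\qquad q(x)=\beta_c(-p,x\tau).
\]
Then $\sum_{j\in J_c}(D_j-d_j)=\tau\sum_xq(x)$. Fix a seed, and let $\mu$ be given by Lemma~\ref{lem:capacity}. Define
\begin{equation}
\mathcal B_c(a,x)=\{n_c(a,x)\}\cup\{v+n_c(a,x)-n_c(a,y):v\in\mathcal V,\ y\in\mathcal C(x)\}.\label{eq:values}
\end{equation}
This set is computable from the job data and the seed, without knowledge of $S$ or $D$.

\begin{lemma}[Deadline reassignment]\label{lem:reassign}
There are deadlines $D'_j\ge d_j$ on the grid, for $j\in J_c$, with backlog $\beta'_c$, such that:
\begin{enumerate}
\item[(a)] $\sum_{j\in J_c}(D'_j-d_j)\le\tau\sum_x\mu(x)$;
\item[(b)] $\beta'_c(a,x\tau)\in\mathcal B_c(a,x)$ for all $a$ and all $0\le x<G$;
\item[(c)] the jobs of $J_c$ can be feasibly permuted among their starts in $S$ so as to meet $D'$.
\end{enumerate}
\end{lemma}
\begin{proof}
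Maintain a pool of jobs, initially empty. For $x=0,\ldots,G-1$, add the jobs of $J_c$ that are due at $x\tau$. Then, while the pool has more than $\mu(x)$ jobs, remove one with the \emph{earliest release date} and give it the deadline $x\tau$. Since $\mu(G-1)=0$, every job receives a deadline. After step $x$, the pool is $\{j:d_j\le x\tau<D'_j\}$, which proves (a).

A job with $r_j>a$ is removed only when no job with $r_j\le a$ remains. Therefore, with all terms at index $-1$ equal to zero,
\begin{equation}
\beta'_c(a,x\tau)=\min\bigl\{\beta'_c(a,(x-1)\tau)+n_c(a,x)-n_c(a,x-1),\ \mu(x)\bigr\}.\label{eq:pool}
\end{equation}
Solving this recurrence gives
\[
\beta'_c(a,x\tau)=n_c(a,x)+\min\Bigl\{0,\ \min_{0\le y\le x}\bigl[\mu(y)-n_c(a,y)\bigr]\Bigr\}.
\]
Let $y$ be the largest index attaining the inner minimum. If $y+\ell(y)\le x$, Lemma~\ref{lem:capacity}(a) gives a larger such index, since $n_c(a,\cdot)$ is nondecreasing. Hence $y\in\mathcal C(x)$, which proves (b).

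The old backlog satisfies \eqref{eq:pool} with ``$\le$'' in place of ``$=$'', because $q\le\mu$. By induction, $\beta_c\le\beta'_c$. For all $a$ and $t$, it follows that
\begin{equation}
\begin{aligned}
\bigl|\{j\in J_c:r_j>a,\ D'_j\le t\}\bigr|
&\le\bigl|\{j\in J_c:r_j>a,\ D_j\le t\}\bigr|\\
&\le\bigl|\{j\in J_c:a<s_j\le t-p\}\bigr|.
\end{aligned}\label{eq:hall}
\end{equation}
The starts available to job $j$ are those in $[r_j,D'_j-p]$. They form a contiguous range among the starts of the class, and this range is nonempty by \eqref{eq:hall}. It thus suffices to check Hall's matching condition for job sets whose ranges have a contiguous union. For such a set, the condition follows from \eqref{eq:hall} with $a=\min r_j-1$ and $t=\max D'_j$. This proves (c).
\end{proof}

\subsection{The algorithm}
We first simplify the instance. Raising $d_j$ to $\max\{d_j,r_j+p\}$ subtracts the same nonnegative constant from the cost of every schedule, so a multiplicative guarantee carries back to the original instance. Next, split the instance wherever consecutive release dates differ by at least $Np$. Left-shifted schedules of different parts do not overlap, so the parts can be solved separately. We keep $N$ as an upper bound on the size of a part.

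Translate each part so that its first release date is zero. Every left-shifted schedule then ends by $N^2p$, and larger due dates can be reduced to $N^2p$.

Given $0<\eps\le1/2$, put $\delta=1/\lceil32/\eps\rceil$ and $\tau=\delta p/N$. Let $G$ be the least power of two exceeding $N^3/\delta$, so that $(G-1)\tau\ge N^2p$. For each power of two $\Lambda$ with $1\le\Lambda\le2N^2p\sum_jw_j$, and for each seed, perform the following steps.
\begin{enumerate}
\item Call job $j$ \emph{heavy} if $w_jp\ge\Lambda$, and \emph{light} otherwise. Each heavy job forms its own class and keeps its data.
\item Put $w_0=\delta\Lambda/(N^3p)$. Group the light jobs into classes according to the weight ranges $(0,w_0]$ and $(w_0(1+\delta)^{i-1},w_0(1+\delta)^i]$, $i\ge1$. Raise each light weight to the largest weight in its class, and round each light due date down to a multiple of $\tau$.
\item Let $\mathcal H$ consist of the grid $\{0,\tau,\ldots,(G-1)\tau\}$, the heavy due dates, and $\Theta+p$. Let $\mathcal L(a,t)$ contain all vectors whose coordinate for each light class $c$ lies in $\mathcal B_c(a,\lfloor t/\tau\rfloor)$, and whose heavy coordinates form the zero vector or a unit vector.
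\item Run the dynamic program of Proposition~\ref{prop:dp} on the modified data, and left shift the schedule it finds, if any.
\end{enumerate}
Return the schedule with the least true cost.

\subsection{Worst-case analysis}
\begin{theorem}\label{thm:approx}
For every instance of $\problem$ and every $0<\eps\le1/2$, the algorithm returns a feasible schedule with $F_{\mathrm{alg}}\le(1+\eps)F^*$. It is deterministic and runs in time
\[
\bigl(\eps^{-1}\log N\bigr)^{O(\chi)}\,|I|^{O(1)},\qquad
\chi=\min\Bigl\{k,\ \frac1\eps\log\frac{2w_{\max}}{w_{\min}},\ \frac1\eps\log\frac N\eps\Bigr\},
\]
where $k$ is the number of distinct weights.
\end{theorem}
\begin{proof}
Work in one part of the simplified instance. Let $S$ be a left-shifted optimal schedule, and consider the least power of two $\Lambda\ge1$ exceeding $F^*$. This value is tested, because $F^*\le N^2p\sum_jw_j$.

For a heavy job, set $D_j=\max\{d_j,C_j\}$. Since $T_j\le F^*/w_j<p$, the interval $[d_j,D_j)$ lies within the processing interval of $j$. At any time, therefore, at most one heavy job is in the backlog.

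For a light job, let $D_j$ be $\max\{d_j,C_j\}$ rounded up to a multiple of $\tau$. It exceeds the modified due date by at most $T_j+2\tau$. The modified weight is at most $(1+\delta)w_j+w_0$ and is less than $\Lambda/p$. As $T_j\le N^2p$, the price of $D$ under the modified data is at most
\[
(1+\delta)F^*+Nw_0N^2p+2\tau N\Lambda/p=(1+\delta)F^*+3\delta\Lambda.
\]

Apply Lemma~\ref{lem:reassign} to every light class, with a common seed. Different classes use different starts of $S$, so the resulting vector $D'$ is attainable. The backlog of a light class is constant between grid points, so $D'$ is listed. By Lemmas~\ref{lem:capacity}(b) and~\ref{lem:reassign}(a), for some seed its price is at most
\[
(1+10\delta)\bigl[(1+\delta)F^*+3\delta\Lambda\bigr]\le F^*+16\delta\Lambda\le F^*+\eps\Lambda/2.
\]
Step~2 never decreases the cost of a schedule. Proposition~\ref{prop:dp} therefore gives $F_{\mathrm{alg}}\le F^*+\eps\Lambda/2$. If $F^*\ge1$, then $\Lambda\le2F^*$ and the guarantee follows. If $F^*=0$, then $\Lambda=1$, and the integer $F_{\mathrm{alg}}$ must be zero.

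Light weights are below $\Lambda/p=(N^3/\delta)w_0$, so there are $O(\chi)$ nonempty light classes. By \eqref{eq:checkpoints} and \eqref{eq:values}, each set $\mathcal B_c(a,x)$ has size $(\eps^{-1}\log N)^{O(1)}$. Each list thus has at most $(N+1)(\eps^{-1}\log N)^{O(\chi)}$ vectors. The number of seeds and the size of $\mathcal H$ are polynomial in $N/\eps$, and the number of values of $\Lambda$ is polynomial in $|I|$. Proposition~\ref{prop:dp} now gives the running time.
\end{proof}

\begin{corollary}\label{cor:approx}
The following statements hold for $\problem$.
\begin{enumerate}
\item[(a)] For fixed $\eps$, ratio $1+\eps$ is achievable in time $N^{O(\log\log N)}|I|^{O(1)}$, and in polynomial time if $w_{\max}/w_{\min}\le N^{O(1/\log\log N)}$.
\item[(b)] For any constant $\rho>1$, instances with $w_{\max}\le\rho w_{\min}$ admit ratio $1+\eps$ in time $f(\eps)|I|^{O(1)}$ for some function $f$. Unless $\mathrm P=\mathrm{NP}$, $f$ cannot be polynomial in $1/\eps$, even for $p=2$.
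\item[(c)] For every fixed $\zeta>0$, ratio $O((\log N)^\zeta)$ is achievable in polynomial time on all instances.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from the third and second terms in $\chi$. In (b), $\chi=O(1/\eps)$, and $(\eps^{-1}\log N)^{O(1/\eps)}\le f(\eps)N$ for a suitable $f$. A fully polynomial scheme, run with $\eps=1/(K_*+1)$, would decide the instances of Theorem~\ref{thm:main}(a).

For (c), round all weights up to powers of $b=\max\{2,\lceil(\log N)^\zeta\rceil\}$, which loses a factor of at most $b$. Then run the algorithm with $\eps=1/2$. There are at most $2+\log_b(N^3/\delta)=O(\log N/\log\log N)$ light classes, so the lists have polynomial size.
\end{proof}

Each of these ratios also holds for the shifted objective $F+p\sum_jw_j$, since the shift is a nonnegative constant. For that objective, with unrestricted weights and strictly polynomial time, we do not improve on the ratio $3/2$ of \citet{chenhall2026}.

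\section{Conclusion}\label{sec:conclusion}
The complexity of $\problem$ is now determined for every fixed processing time. It is polynomial for $p=1$ and strongly NP-hard for each $p\ge2$, and under ETH the known single-exponential algorithms are optimal up to the base of the exponent (Theorem~\ref{thm:main}). Hardness requires many distinct weights (Theorem~\ref{thm:exact}), but those weights may be arbitrarily close in ratio.

The unshifted objective can nevertheless be approximated arbitrarily well in nearly polynomial time (Theorem~\ref{thm:approx}). In particular, the problem is not APX-hard unless every problem in NP can be solved in time $n^{O(\log\log n)}$. Two questions remain. One is whether the factor $\log\log N$ can be removed from the exponent for arbitrary weights. The other is whether exact solution is fixed-parameter tractable in the number of distinct weights.

\end{document}
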